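\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\G{\mathbb G}
\def\D{\mathbb D}
\def\HH{\mathbb H}
\def\tr{\operatorname{Tr}}
\let\Re\relax \let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}

\begin{document}

\title{The Density of Lee--Yang Zeros on Cylinders\\ and on Lattices with a Defect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the limiting distribution of the Lee--Yang zeros for all periodic
Ising ferromagnets of finite cross-section and finite range, at all
temperatures. The distribution has a density which is real analytic and
strictly positive in the interior of its support, and which diverges with
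exponent exactly $-1/2$ at every edge. This proves for Ising ferromagnets the
universality predicted by Fisher in 1980, and it gives the description
conjectured for $\Z^d$ on every helical cylinder. The main step is a
Perron--Frobenius theorem which is valid on the Lee--Yang circle itself: the
transfer matrix always has a gap between its second and third eigenvalues. The
method also applies to some systems of infinite cross-section. On the square
lattice with one edge dislocation, and on lexicographic half-spaces of $\Z^d$,
the Lee--Yang measure of every site has a locally bounded and strictly positive
density on the open arc spanned by the zeros. For the perfect lattice $\Z^d$,
$d\ge2$, the corresponding problem is not settled here.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper describes the Lee--Yang zeros of Ising ferromagnets on strips and
cylinders of arbitrary width, and on certain lattices of higher dimension, with
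no restriction on the temperature.

By the theorem of Lee and Yang \cite{LY}, the zeros of a ferromagnetic
partition function lie on the unit circle in the plane of the activity. Their
limiting distribution determines the free energy at all fields, but the theorem
gives no information on its regularity. For $\Z^d$ it is conjectured that the
distribution is absolutely continuous, with a continuous and positive density
in the interior of a single arc; see \cite[Sec.~1.3]{CHJR}. For systems which
are infinite in only one direction, Fisher \cite{Fisher} argued that the edge of
the distribution always arises from a collision of just two eigenvalues of the
transfer matrix, so that the density diverges there like an inverse square root.
The difficulty with this argument is that in an imaginary field the transfer
matrix is neither positive nor normal. Nothing evident prevents a third
eigenvalue from taking part in the collision, or from overtaking the leading
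pair inside the arc. We show that neither can happen.

\subsection{Statement of the main results}

A \emph{ferromagnet} is a graph whose edges carry couplings $0<J_e<\infty$, in
which the inverse temperature has been absorbed. Put $b_e=e^{-2J_e}$. For a
finite ferromagnet $H$ with vertex set $V$ the partition function is
\begin{equation}\label{eq:Z}
  Z_H(x):=\sum_{S\subseteq V} x^S\prod_{e\in\partial S}b_e ,
  \qquad x^S:=\prod_{u\in S}x_u .
\end{equation}
Here $S$ is the set of minus spins, $\partial S$ is the set of edges with
exactly one end in $S$, and $x_u=e^{-2h_u}$ is the activity at $u$. We write
$Z_H(z)$ when all activities equal $z$.

Our first result concerns infinite ferromagnets $\G$ with the following
properties, which are illustrated in Subsection~\ref{sec:ass}.
\begin{itemize}
\item[\bf A1:] $\G$ has an automorphism $\tau$ which preserves the couplings.
  It has $p<\infty$ orbits of vertices, all of them infinite.
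\item[\bf A2:] Every vertex has finitely many neighbors.
\item[\bf A3:] $\G$ is connected.
\end{itemize}
For large $n$ the quotient $\G/\tau^n$ is a ring with $np$ vertices. Let $Z_n$
be its partition function. We denote the zeros of $Z_n(z)$ by
$e^{i\phi_{n,j}}$, where $0<\phi_{n,1}\le\dots\le\phi_{n,np}<2\pi$, and the
uniform measure on these angles by $\mu_n$. The weak limit $\mu=\lim\mu_n$
exists (see Appendix~\ref{app}) and is called the \emph{Lee--Yang measure} of
$\G$.

\begin{theorem}\label{thm:main}
Let $\G$ satisfy {\bf A1}, {\bf A2} and {\bf A3}. There is a real analytic
function $D:\R\to\R$, with $D(0)>2$, for which the following holds.
\begin{enumerate}
\item The set $\{\phi\in(0,2\pi):|D(\phi)|<2\}$ consists of exactly $p$
  intervals, each of $\mu$-measure $1/p$. On these intervals $\mu$ has the
  density
  \begin{equation}\label{eq:rho}
     \rho(\phi)=\frac{|D'(\phi)|}{\pi p\,\sqrt{4-D(\phi)^2}} .
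  \end{equation}
\item The density extends to a real analytic and strictly positive function on
  the interior of $\operatorname{supp}\mu$. At every boundary point $\phi_*$ of
  the support one has, on the side of the support,
  \begin{equation}\label{eq:edge}
     \rho(\phi)=a(\phi)\,|\phi-\phi_*|^{-1/2},
  \end{equation}
  where $a$ is real analytic and strictly positive near $\phi_*$.
\item There is $c>0$ such that, for large $n$, all the $\phi_{n,j}$ lie in
  $\operatorname{supp}\mu$ and, uniformly in $j$,
  \begin{equation}\label{eq:quant}
     \mu\big([0,\phi_{n,j}]\big)=\frac{j-\frac12}{np}+O(e^{-cn}) .
  \end{equation}
\end{enumerate}
\end{theorem}

The second result concerns nearest-neighbor models, with a common coupling $J$,
on two lattices of infinite cross-section.
\begin{itemize}
\item The \emph{dislocated square lattice} $\D$ is obtained from $\Z^2$ by
  deleting the vertices $(k,0)$ with $k\ge1$, and joining $(k,-1)$ to $(k,1)$
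  for every such $k$. Away from its core, the vertex $0$, it is locally
  isomorphic to $\Z^2$.
\item The \emph{half-space} $\HH_d$, $d\ge2$, is the subgraph of $\Z^d$ induced
  by the points $u\preceq0$, where $\preceq$ is the lexicographic order.
\end{itemize}
On either lattice, and on $\Z^d$ itself, the magnetization $m_v(z)$ at a site
$v$ has an infinite-volume limit for $|z|<1$. It has positive real part, and so
\begin{equation}\label{eq:herglotz}
   m_v(z)=\int\frac{e^{i\psi}+z}{e^{i\psi}-z}\,\mu_v(d\psi)
\end{equation}
with a probability measure $\mu_v$, the Lee--Yang measure of the site. On
$\Z^d$ this measure does not depend on $v$, and it is the limiting distribution
$\mu_{\Z^d}$ of the zeros in large boxes. On $\D$ and $\HH_d$ it converges
weakly to $\mu_{\Z^d}$, with $d=2$ for $\D$, as $v$ recedes from the core or
the boundary. These facts are recalled in Appendix~\ref{app}. Let $\phi_e\ge0$
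be the first point of the support of $\mu_{\Z^d}$.

\begin{theorem}\label{thm:defect}
Let $J>0$, let $v$ be a vertex of $\D$ or of $\HH_d$, and let $I$ be a compact
subinterval of $(\phi_e,2\pi-\phi_e)$. Then $\mu_v$ is absolutely continuous on
$I$, and its density there is bounded away from zero and infinity.
\end{theorem}

The constants in these theorems depend on the cross-section and on $v$,
respectively. In particular, we do not obtain the absolute continuity of
$\mu_{\Z^d}$.

\subsection{The assumptions}\label{sec:ass}

Conditions {\bf A1}--{\bf A3} cover all connected periodic chains with pair
interactions of finite range. They also cover all products of $\Z$ with a
finite connected graph, such as ladders, strips and bars, and all cylinders
$\Z^d/\Gamma$ with $\Gamma$ a subgroup of rank $d-1$. If parallel edges appear
in a quotient, their couplings are added; loops are discarded.

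The \emph{helical cylinders} are a case of special interest. These are the
graphs on $\Z$ in which $k$ is joined to $k\pm1,k\pm L,\dots,k\pm L^{d-1}$. They
are quotients of $\Z^d$, and their Lee--Yang measures converge weakly to
$\mu_{\Z^d}$ as $L\to\infty$. For them $p=1$. Theorem~\ref{thm:main} therefore
says that, for every $d$ and $L$ and at every temperature, the zeros fill a
single arc on whose interior the density is positive and analytic.

\subsection{Relation with previous results}

Lee and Yang \cite{LY} computed the density for the nearest-neighbor chain. The
universality of the exponent $-1/2$ was proposed in \cite{Fisher} and discussed
further in \cite{WK}; for a review see \cite{Cardy}. These works argue from the
twofold degeneracy of the largest eigenvalue. We know of no earlier proof that
higher degeneracies are absent. They are a real possibility: Dalmazi and S\'a
\cite{DS1,DS2} found triple degeneracies, with edge exponent $-2/3$, in spin-one
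chains and in the axial next-nearest-neighbor Ising chain. For transfer matrices
in general, the theorem of Beraha, Kahane and Weiss \cite{BKW} identifies the
limit set of the zeros with the set on which the largest eigenvalues have equal
modulus. It does not say how many eigenvalues are involved.

On $\Z^d$, a $C^2$ density at sufficiently low temperature was obtained by
Biskup, Borgs, Chayes, Kleinwaks and Koteck\'y \cite{BBCKK}. Global descriptions
exist for the diamond hierarchical lattice \cite{BLR} and for the Cayley tree
\cite{CHJR}. On the latter, the limiting distribution is not absolutely
continuous.

Off the circle, the transfer matrix has a gap below its \emph{first}
eigenvalue, as shown by Penrose and Lebowitz \cite{PL}. The results closest to
ours in method are the recent Perron--Frobenius theorems for Lee--Yang operators
of Wong, Bravyi, Gosset and Liu \cite{WBGL} and of Hofgard \cite{Hofgard}. If
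the generating polynomial of an operator has no zeros in the polydisk of radius
$r>1$, then $|\lambda_2/\lambda_1|\le r^{-2}$ \cite[Thm.~1]{Hofgard}. On the
circle one has $r=1$, and this gap does close. Our result is that the next gap
stays open.

Several ingredients of the proof are classical. We use Asano contraction
\cite{Asano} and Ruelle's description of Lee--Yang polynomials \cite{Ruelle}.
Applying Perron--Frobenius theory to an exterior power is the method of
Gantmacher and Krein \cite{GK}. The function $D$ is analyzed like the
discriminant of Hill's equation \cite{MW}. Counting the zeros through sign
changes of a dominant conjugate pair is also done in \cite{Kam}, for the
antiferromagnetic ladder. The use of a translation which changes the number of
sites, in the proof of Theorem~\ref{thm:defect}, is in the spirit of the
Lieb--Schultz--Mattis argument \cite{LSM}.

\section{A criterion for the spectral gap}\label{sec:crit}

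Theorem~\ref{thm:main} will be deduced from a statement about a single block,
which requires neither periodicity nor a uniform field.

For a finite set $K$ let $\mathcal P_K$ be the space of multi-affine polynomials
$P(x)=\sum_{S\subseteq K}P_S\,x^S$. It carries the bilinear pairing and the
antilinear involution
\[
   \langle P,Q\rangle:=\sum_{S\subseteq K}P_SQ_S ,\qquad
   (P^\dagger)_S:=\overline{P_{K\setminus S}} .
\]
They are related by
$\overline{\langle P,Q\rangle}=\langle P^\dagger,Q^\dagger\rangle$.

\subsection{The gap criterion}

Let $H$ be a finite ferromagnet with vertex set $V$. Let $X,Y\subseteq V$ be
disjoint nonempty sets, identified with each other through a bijection, and let
$w\in\C^V$ satisfy $|w_u|=1$ for all $u$. Denote by $Q_y(x)$ the partition
function of $H$ with activities $w_ux_u$ on $X$, $w_uy_u$ on $Y$, and $w_u$
elsewhere. The \emph{transfer matrix} of the block acts on
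$\mathcal P_X\cong\mathcal P_Y$ by
\begin{equation}\label{eq:T}
   (TP)(y):=\langle P,Q_y\rangle .
\end{equation}
We normalize it as $\widehat T:=(w^V)^{-1/2}\,T$, with either choice of the
square root. Eigenvalues are always repeated according to algebraic
multiplicity and listed by decreasing modulus. For a $2\times2$ matrix the
third eigenvalue is taken to be zero.

\begin{theorem}\label{thm:gap}
If $H$ is connected, then the eigenvalues of $\widehat T$ satisfy
\begin{equation}\label{eq:gap}
    \lambda_1\lambda_2>0 \qquad\text{and}\qquad |\lambda_2|>|\lambda_3| .
\end{equation}
\end{theorem}

\subsection{Outline of the proof}

Call $P\in\mathcal P_K$ \emph{stable} if it has no zeros in the open unit
polydisk, and \emph{strictly stable} if it has none in the closed one. The space
$\mathcal P_K$ is the complexification of the real space
$\mathcal R_K:=\{P:P^\dagger=P\}$. We call $P$ \emph{self-inversive} if it is a
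complex multiple of an element of $\mathcal R_K$.

The transfer matrix preserves stability, but it cannot improve it in all cases,
since it maps self-inversive polynomials to self-inversive ones. The first step,
in Section~\ref{sec:rigid}, shows that this is the only obstruction: every other
stable polynomial is mapped to a strictly stable one.

The second step, in Section~\ref{sec:cone}, removes the obstruction by passing
from $P$ to $\frac i2P\wedge P^\dagger$, which vanishes precisely when $P$ is
self-inversive. These bivectors, for stable $P$, generate a proper convex cone.
The exterior square of $\widehat T$ maps the cone into its interior, and the
Perron--Frobenius theorem gives \eqref{eq:gap}.

Once the two leading eigenvalues are isolated, their sum and product are
analytic near the circle, and $D$ is the sum divided by the square root of the
product. The circle theorem forces all solutions of $D(\phi)\in[-2,2]$ to be
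real. This restricts the critical points of $D$ enough to give
Theorem~\ref{thm:main}.

Theorem~\ref{thm:defect} uses only the first step. If the density at a site
degenerated, the boundary condition seen by a neighborhood of the defect would
become self-inversive. The factor by which the partition function changes when
the defect moves by one step would then be real, after normalization. That
factor can be computed from $\mu_{\Z^d}$, and on the arc it is not real.

\section{Stable polynomials and a rigidity lemma}\label{sec:rigid}

We use the following form of Asano's contraction theorem \cite{Asano,Ruelle}.

\begin{proposition}\label{prop:asano}
If $P,Q\in\mathcal P_K$ are stable, then so is $\sum_SP_SQ_S\,x^S$.
Consequently, $\langle P,Q\rangle\neq0$ if one of $P,Q$ is stable and the other
is strictly stable.
\end{proposition}

The consequence follows by dilating the variables of the strictly stable factor.
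The next lemma collects some standard facts, whose proofs are short.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item The stable polynomials with $P_\emptyset=1$ form a compact subset of
  $\mathcal P_K$.
\item If $P$ is stable, then $|P^\dagger|\le|P|$ on the closed polydisk.
\item Let $H$ be a finite connected ferromagnet. If $|x_u|\le1$ for all $u$ and
  $|x_v|<1$ for some $v$, then $Z_H(x)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Set the variables in $S$ equal to $t$ and the others equal to zero. The
resulting polynomial in $t$ has no roots in $|t|<1$, and hence
$|P_S|\le|P_\emptyset|$. The set is closed by Hurwitz's theorem.

2. On the unit torus $|P^\dagger|=|P|$. For strictly stable $P$ the claim thus
follows from the maximum principle, applied to $P^\dagger/P$. In general, apply
this to $P(tx)$ and let $t\uparrow1$.

3. We use induction on the number of vertices. By the spin-flip symmetry,
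$Z_H=F+x_vF^\dagger$. Here $F$ is the partition function of $H-v$ in which the
activity of each neighbor $u$ of $v$ is multiplied by $b_{uv}<1$. Every
component of $H-v$ contains such a neighbor. So $F$ is strictly stable by the
induction hypothesis, and the claim follows from part~2.
\end{proof}

Both main theorems rest on the following rigidity statement.

\begin{lemma}\label{lem:rigid}
Let $H$ be a finite connected ferromagnet with vertex set $V$, let
$\emptyset\ne K\subseteq V$, and let $w\in\C^V$ with $|w_u|\le1$ for all $u$.
Let $Q\in\mathcal P_K$ be the partition function of $H$ with activities $w_ux_u$
on $K$ and $w_u$ elsewhere. If $P\in\mathcal P_K$ is stable and
$\langle P,Q\rangle=0$, then $P$ is self-inversive.
\end{lemma}

\begin{proof}
If some $|w_u|<1$, then $Q$ is strictly stable by Lemma~\ref{lem:basic}, and
$\langle P,Q\rangle\ne0$. Hence all $|w_u|=1$. Replacing $S$ by $V\setminus S$
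in \eqref{eq:Z} then gives $Q^\dagger=\overline{w^V}\,Q$. After multiplication
by a constant we may therefore assume that $Q\in\mathcal R_K$.

Fix $v\in K$. Every $Q'\in\mathcal R_K$ has the form $F'+x_v(F')^\dagger$, where
$F'=Q'|_{x_v=0}$. By part~2 of Lemma~\ref{lem:basic}, $Q'$ is stable whenever
$F'$ is strictly stable. By part~3, $Q|_{x_v=0}$ is strictly stable, and this is
an open condition. Thus
\begin{equation}\label{eq:open}
   \text{all $Q'\in\mathcal R_K$ sufficiently close to $Q$ are stable.}
\end{equation}

Consider the real-linear maps $L_t:\mathcal R_K\to\C$ given by
$L_t(Q'):=\langle P(t\,\cdot),Q'\rangle$ for $0<t\le1$. By assumption
$L_1(Q)=0$. Suppose that $L_1$ is onto, and choose a real two-dimensional
subspace $E\subseteq\mathcal R_K$ on which it is bijective. For $t$ close to $1$
the polynomial
\[
    Q_t:=Q-\big(L_t|_E\big)^{-1}L_t(Q)
\]
is well defined and satisfies $L_t(Q_t)=0$, and $Q_t\to Q$ as $t\uparrow1$.
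But $P(t\,\cdot)$ is strictly stable for $t<1$, and $Q_t$ is stable by
\eqref{eq:open}. This contradicts Proposition~\ref{prop:asano}.

So $L_1$ is not onto, and $\gamma L_1$ is real valued for some $\gamma\ne0$.
Write $\gamma P=U+iW$ with $U,W\in\mathcal R_K$. The pairing is real on
$\mathcal R_K\times\mathcal R_K$, whence $\langle W,Q'\rangle=0$ for all
$Q'\in\mathcal R_K$. Since $\mathcal R_K$ spans $\mathcal P_K$, we get $W=0$.
\end{proof}

\section{An invariant cone in the exterior square}\label{sec:cone}

Fix a nonempty finite set $X$ and write $\mathcal R=\mathcal R_X$. For $P=U+iW$
with $U,W\in\mathcal R$ define
\begin{equation}\label{eq:omega}
    \omega(P):=U\wedge W=\tfrac i2\,P\wedge P^\dagger
    \;\in\;{\textstyle\bigwedge^2}\mathcal R .
\end{equation}
Then $\omega(\gamma P)=|\gamma|^2\omega(P)$ for $\gamma\in\C$, and $\omega(P)=0$
if and only if $P$ is self-inversive. Let
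\[
   \mathcal N:=\{P\in\mathcal P_X:\ P\text{ is stable},\ P_\emptyset=1,\ P_X=0\},
\]
and let $\mathcal C$ be the convex cone generated by $\omega(\mathcal N)$.

\begin{lemma}\label{lem:cone}
\begin{enumerate}
\item The cone $\mathcal C$ is closed and contains no line. No element of
  $\mathcal N$ is self-inversive.
\item If $P$ is stable, then $\omega(P)\in\mathcal C$.
\item If $P$ is strictly stable, then $\omega(P)$ is an interior point of
  $\mathcal C$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The formula $\ell(U\wedge W):=4\Im(U_\emptyset\overline{W_\emptyset})$ defines
a linear functional on $\bigwedge^2\mathcal R$, and
\[
   \ell(\omega(P))=|U_\emptyset+iW_\emptyset|^2-|U_\emptyset-iW_\emptyset|^2
   =|P_\emptyset|^2-|P_X|^2 .
\]
The set $\omega(\mathcal N)$ is compact by Lemma~\ref{lem:basic}, and it lies in
the hyperplane $\ell=1$. This implies all the assertions.

2. We may assume that $P$ is not self-inversive. The function $P^\dagger/P$ is
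holomorphic and bounded by $1$ on the open polydisk, and it is not a unimodular
constant. Hence $a:=P^\dagger(0)/P(0)$ satisfies $|a|<1$. The polynomial
$\widetilde P:=P-\bar aP^\dagger$ is then stable, and
$\widetilde P^\dagger=P^\dagger-aP$ vanishes at the origin. So $\widetilde P$ is
a multiple of an element of $\mathcal N$. By \eqref{eq:omega},
$\omega(\widetilde P)=(1-|a|^2)\,\omega(P)$.

3. Otherwise there is a nonzero linear functional $\chi$ which is nonnegative on
$\mathcal C$ and vanishes at $\omega(P)=U\wedge W$. All polynomials near $P$ are
stable, so part~2 gives
\[
    \chi\big((U+U')\wedge(W+W')\big)\ge0
    \qquad\text{for all small }U',W'\in\mathcal R ,
\]
with equality at $U'=W'=0$. The terms of first order must vanish, which leaves
$\chi(U'\wedge W')\ge0$. Changing the sign of $U'$ shows that $\chi=0$, a
contradiction.
\end{proof}

We also need the Perron--Frobenius theorem for cones, due to Krein and Rutman;
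see \cite[Ch.~1]{BP}.

\begin{proposition}\label{prop:PF}
Let $\mathcal C$ be a closed convex cone in a finite-dimensional real vector
space, which has interior points and contains no line. If a linear map sends
$\mathcal C\setminus\{0\}$ into the interior of $\mathcal C$, then it has a
positive, algebraically simple eigenvalue which exceeds the modulus of every
other eigenvalue.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The spin-flip symmetry gives $(TP)^\dagger=\overline{w^V}\,T(P^\dagger)$. Hence
$\widehat T$ commutes with $\dagger$. It is thus the complexification of an
operator on $\mathcal R$, and
\begin{equation}\label{eq:intertwine}
    \big({\textstyle\bigwedge^2}\widehat T\big)\,\omega(P)=\omega(\widehat TP) .
\end{equation}
Let $P\in\mathcal N$, and let $y$ belong to the closed polydisk.
Lemma~\ref{lem:rigid} applies to $Q_y$, with $K=X$. Since $P$ is not
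self-inversive, $(TP)(y)=\langle P,Q_y\rangle\ne0$. So $\widehat TP$ is strictly
stable, and by Lemma~\ref{lem:cone} the right side of \eqref{eq:intertwine} is
an interior point of $\mathcal C$.

Every nonzero element of $\mathcal C$ is a positive combination of such
$\omega(P)$. Proposition~\ref{prop:PF} therefore applies to
$\bigwedge^2\widehat T$, whose eigenvalues are the products
$\lambda_i\lambda_j$ with $i<j$. The product $\lambda_1\lambda_2$ has the largest
modulus. It is consequently positive and larger than $|\lambda_1\lambda_3|$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

Throughout this section $\G$ satisfies {\bf A1}--{\bf A3}. We first arrange its
vertices in connected layers.

Let $C$ be a connected set of vertices which meets each orbit at most once, and
which is maximal with this property. Then $C$ meets every orbit. Otherwise, by
{\bf A3}, some edge would join a translate of $C$ to a missing orbit, and a
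translate of that edge would enlarge $C$. We call the sets $C_j:=\tau^jC$
\emph{cells}. Let $\Sigma$ be the set of $j\ge1$ for which an edge joins $C_0$ to
$C_j$. It is finite by {\bf A2}, and $\gcd\Sigma=1$ by {\bf A3}. Put
$r:=\max\Sigma$, fix an odd integer $k>2r$, and let
\[
    X:=C_0\cup\dots\cup C_{k-1} .
\]
Edges of $\G$ join only equal or consecutive layers $\tau^{km}X$.

The layer $X$ is connected. To see this, assign to $j\in\{0,\dots,k-1\}$ the
component of $X$ which contains $C_j$. The resulting word has every element of
$\Sigma$ as a period. By the theorem of Fine and Wilf \cite{FW}, a word of length
at least $a+b$ with periods $a$ and $b$ also has period $\gcd(a,b)$. Our word
therefore has period $1$.

Next we introduce the transfer matrix $M(z)$ for one cell. It is indexed by the
spin configurations on $r$ consecutive cells. It appends a new cell and discards
the oldest one. Its weight is $z$ for each minus spin in the new cell, and $b_e$
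for each edge $e$ with opposite spins which joins the new cell to itself or to
an earlier cell. Then $\tr M(z)^n=Z_n(z)$ for $n>2r$. For $\phi\in\C$ put
\[
    \widehat M(\phi):=e^{-ip\phi/2}M(e^{i\phi}),
\]
and let $\nu_1(\phi),\nu_2(\phi),\dots$ be its eigenvalues.

\begin{lemma}\label{lem:pair}
There are $\varepsilon,c>0$ such that, on the strip $|\Im\phi|<\varepsilon$,
\begin{equation}\label{eq:unifgap}
    |\nu_3|\le e^{-c}\,|\nu_2| ,
\end{equation}
and $s:=\nu_1+\nu_2$ and $q:=\nu_1\nu_2$ are holomorphic, with $\Re q>0$. For
real $\phi$ both $s$ and $q$ are real. The function $D:=s/\sqrt q$ satisfies
$D(0)>2$ and $D(\phi+2\pi)=(-1)^pD(\phi)$.
\end{lemma}

\begin{proof}
Let $H$ be the subgraph induced by $X$ and $Y:=\tau^kX$, with the couplings
inside each of the two layers halved. It is connected. For real $\phi$, let $T$
be the transfer matrix \eqref{eq:T} with $w=1$ on $X$ and $w=e^{i\phi}$ on $Y$.
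For all $m\ge3$,
\[
    \tr T^m=Z_{km}(e^{i\phi})=\tr M(e^{i\phi})^{km}.
\]
Hence $\widehat T=e^{-ikp\phi/2}T$ and $\widehat M(\phi)^k$ have the same nonzero
eigenvalues, with multiplicities. Theorem~\ref{thm:gap} gives $|\nu_2|>|\nu_3|$
and $q^k>0$.

By the spin-flip symmetry, $\tr\widehat M(\phi)^n=e^{-inp\phi/2}Z_n(e^{i\phi})$
is real for all $n>2r$. The spectrum of $\widehat M(\phi)$ is therefore
invariant under complex conjugation, and so is its leading pair. Thus $s$ and
$q$ are real, and $q>0$ because $k$ is odd.

The spectrum is continuous in $\phi$, and
$\widehat M(\phi+2\pi)=(-1)^p\widehat M(\phi)$. So \eqref{eq:unifgap} and
$\Re q>0$ hold on a strip. The Riesz projection onto the leading pair is
holomorphic there, and hence so are $s$ and $q$.

At $\phi=0$ the matrix $T$ has positive entries, so $\nu_1^k>|\nu_2|^k$. By the
conjugation symmetry $\nu_1$ and $\nu_2$ are then real. It follows that
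$\nu_1>\nu_2>0$, and so $D(0)>2$.
\end{proof}

\begin{lemma}\label{lem:pull}
Regard $\mu$ as a $2\pi$-periodic measure on $\R$. The function $D$ is not
constant, and on the strip of Lemma~\ref{lem:pair}
\begin{equation}\label{eq:pull}
    p\,\mu=\int_{-2}^2\Big(\sum_{\phi:\,D(\phi)=t}\delta_\phi\Big)\,
    \frac{dt}{\pi\sqrt{4-t^2}} ,
\end{equation}
where solutions are counted with multiplicity. In particular, every $\phi$ in
the strip with $D(\phi)\in[-2,2]$ is real.
\end{lemma}

\begin{proof}
The spectral radius of a matrix $B$ equals $\limsup_n|\tr B^n|^{1/n}$. The
polynomial $Z_n$ is monic, its zeros lie on the circle, and $\mu_n\to\mu$. For
non-real $\phi$ this yields
\begin{equation}\label{eq:thouless}
   \log|\nu_1(\phi)|
   =p\int_0^{2\pi}\log\Big|2\sin\frac{\phi-\psi}2\Big|\,\mu(d\psi) .
\end{equation}
On the other hand, $\nu_1/\sqrt q$ is a root of largest modulus of
$u^2-Du+1=0$. The logarithm of that modulus is the Green function of $[-2,2]$
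evaluated at $D$, so that
\begin{equation}\label{eq:green}
   \log|\nu_1(\phi)|=\tfrac12\log|q(\phi)|
   +\int_{-2}^2\log|D(\phi)-t|\,\frac{dt}{\pi\sqrt{4-t^2}} .
\end{equation}
The right sides of \eqref{eq:thouless} and \eqref{eq:green} are locally
integrable and agree almost everywhere in the strip. We compare their
distributional Laplacians, noting that $\log|q|$ is harmonic. A constant $D$
would give $\mu=0$. So $D$ is not constant, and we obtain \eqref{eq:pull}.

Suppose that $D(\phi_0)\in[-2,2]$ at a non-real point $\phi_0$. By the open
mapping theorem, the image of any small disk around $\phi_0$ contains a
subinterval of $[-2,2]$. The right side of \eqref{eq:pull} then gives positive
mass to a disk which is disjoint from $\R$, and this is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\phi_0$ be real with $t_0:=D(\phi_0)\in[-2,2]$, and let $m$ be the order of
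the zero of $D-t_0$ at $\phi_0$. Near $\phi_0$ one has $D-t_0=\pm u^m$, in a
conformal coordinate $u$ which is real exactly on the real axis. In this
coordinate the preimage of $[-2,2]$ consists of $2m$ rays if $|t_0|<2$, and of
$m$ rays if $|t_0|=2$. By Lemma~\ref{lem:pull} all these rays are real. Only
three cases remain:
\begin{itemize}
\item[(i)] $|t_0|<2$ and $m=1$;
\item[(ii)] $|t_0|=2$ and $m=1$;
\item[(iii)] $|t_0|=2$, $m=2$, and $|D|<2$ on both sides of $\phi_0$.
\end{itemize}

1. We have $|D(0)|=|D(2\pi)|>2$. By (i), $D$ maps each component of
$\{\phi\in(0,2\pi):|D(\phi)|<2\}$ monotonically onto $(-2,2)$. By
\eqref{eq:pull}, each component has mass $1/p$ and carries the density
\eqref{eq:rho}, and there is no other mass. Since $\mu$ is a probability measure,
there are exactly $p$ components.

2. The support is the set where $|D|\le2$. In case (i), \eqref{eq:rho} is
analytic and positive at $\phi_0$. In case (iii), both $|D'|$ and
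$\sqrt{4-D^2}$ equal $|\phi-\phi_0|$ times a positive analytic function, so their
ratio is again analytic and positive. These two cases give the interior of the
support. Case (ii) gives its boundary points. There $D'\ne0$ and $4-D^2$ has a
simple zero, which proves \eqref{eq:edge}.

3. Let $\kappa(\phi):=\pi p\,\mu([0,\phi])$. As $\phi$ increases from $0$, the
function $D$ starts above $2$ and crosses $(-2,2)$ alternately downwards and
upwards. Integration of \eqref{eq:rho} therefore gives $D=2\cos\kappa$ on the
support. There the leading eigenvalues are $\sqrt q\,e^{\pm i\kappa}$, and by
\eqref{eq:unifgap}
\begin{equation}\label{eq:twophase}
   q(\phi)^{-n/2}\,e^{-inp\phi/2}\,Z_n(e^{i\phi})
   =2\cos\big(n\kappa(\phi)\big)+O(e^{-cn}),
\end{equation}
uniformly on the support. The left side is real.

For $j=1,\dots,np$ consider the interval on which
$|n\kappa-(j-\frac12)\pi|\le c'e^{-cn}$, with $c'$ a large constant. For large
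$n$ these intervals are disjoint. They lie in the support, because off the
support $\kappa$ is a multiple of $\pi$. By \eqref{eq:twophase} the left side
changes sign on each of them. This accounts for all $np$ zeros of $Z_n$, and
\eqref{eq:quant} follows.
\end{proof}

\section{Lattices with a defect}\label{sec:defect}

Let now $\G$ be $\D$ or $\HH_d$. Let $\G'$ be its translate by $-e$, where
$e=e_1$ for $\D$ and $e=e_d$ for $\HH_d$. The vertex set of $\G'$ is that of $\G$
with $0$ removed. The two graphs have the same edges, apart from the edges of
$\G$ at $0$ and, in the case of $\D$, the edge of $\G'$ from $(0,-1)$ to $(0,1)$.

We write $\G_n$ and $\G_n'$ for their restrictions to $\Lambda_n:=[-n,n]^d$. By
Lemma~\ref{lem:index} in the appendix, each Taylor coefficient at $z=0$ of
$Z_{\G_n}(z)/Z_{\G_n'}(z)$ agrees, for large $n$, with that of
\begin{equation}\label{eq:lambda}
    \lambda(z):=\exp\int\log\big(1-ze^{-i\psi}\big)\,\mu_{\Z^d}(d\psi) .
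\end{equation}

\begin{lemma}\label{lem:phase}
Let $z_0=e^{i\phi_0}$ with $\phi_e<\phi_0\le\pi$, and let $z_j\to z_0$ with
$|z_j|<1$ and $\Im z_j\ge0$. Then $\lambda(z_j)^2/z_j$ does not converge to a
positive number.
\end{lemma}

\begin{proof}
Write $z=e^{i\phi}$ with $0<\Re\phi\le\pi$ and $\Im\phi>0$. The measure
$\mu_{\Z^d}$ is symmetric under $\psi\mapsto-\psi$, so that
$\lambda(z)^2/z=\exp\int h(\phi,\psi)\,\mu_{\Z^d}(d\psi)$ with
\[
   h(\phi,\psi):=-i\phi+\log\big(1-ze^{i\psi}\big)+\log\big(1-ze^{-i\psi}\big).
\]
This is a logarithm of $2\cos\phi-2\cos\psi$, which has negative imaginary part
when $0<\Re\phi<\pi$. Moreover, $\Im h\to-\Re\phi$ as $\Im\phi\to\infty$. By
continuity, $-\pi\le\Im h\le0$ throughout.

If $\cos\psi>\cos\phi_0$, then $\Im h\to-\pi$ as $\phi\to\phi_0$. Such $\psi$
form a set of positive measure, since $\phi_0>\phi_e$. Hence for large $j$ the
number $\lambda(z_j)^2/z_j$ has an argument in $[-\pi,-\delta]$, with a fixed
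$\delta>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
Write $m_v=(1-R_v)/(1+R_v)$. Thus $R_v$ is the limit of the ratio of the
partition functions with the spin at $v$ fixed to $-$ and to $+$. We shall show
that
\begin{equation}\label{eq:goal}
    \limsup_{z\to e^{i\phi_0},\,|z|<1}|R_v(z)|<1
    \qquad\text{for every }\phi_0\in(\phi_e,2\pi-\phi_e).
\end{equation}
By compactness, $\Re m_v$ is then bounded away from zero and infinity near the
arc corresponding to $I$. Since $\Re m_v$ is the Poisson integral of $\mu_v$,
this proves the theorem.

\emph{Separating the defect from its exterior.}
Let $K$ be a finite connected set of vertices of $\G'$ which contains $v':=v-e$,
all $\G$-neighbors of $0$, and also $v$ unless $v=0$. Let $H'$ be the subgraph of
$\G'$ induced by $K$, and $H$ the subgraph of $\G$ induced by $K\cup\{0\}$. Both
are connected, and the remaining edges of $\G$ and $\G'$ are the same.

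Consider the partition function of $H$ with activities $x_u$ on $K$ and $z$ at
$0$. Split it as $Q_z^++Q_z^-$ according to the spin at $v$. Similarly, split the
partition function of $H'$ as $\widetilde Q^++\widetilde Q^-$ according to the
spin at $v'$. By Lemma~\ref{lem:basic}, $Q_z^+$ and $\widetilde Q^+$ are strictly
stable for $|z|\le1$. By the spin-flip symmetry,
\begin{equation}\label{eq:flip}
    (Q_z^+)^\dagger=\bar z\,Q_z^-\quad\text{for }|z|=1,
    \qquad (\widetilde Q^+)^\dagger=\widetilde Q^- .
\end{equation}

Take the graph $\G_n'$ with the edges of $H'$ deleted. For $|z|<1$, let
$P_{n,z}\in\mathcal P_K$ be its partition function with activities $zx_u$ on $K$
and $z$ elsewhere, divided by the constant term. It is stable. Up to a common
factor, $\langle P_{n,z},Q_z^\pm\rangle$ and
$\langle P_{n,z},\widetilde Q^\pm\rangle$ are the partition functions of $\G_n$
and $\G_n'$ with the spin at $v$, respectively $v'$, fixed. We claim that, as
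$n\to\infty$,
\begin{equation}\label{eq:limits}
   \frac{\langle P_{n,z},Q_z^-\rangle}{\langle P_{n,z},Q_z^+\rangle}\to R_v(z),
   \qquad
   \frac{\langle P_{n,z},\widetilde Q^-\rangle}
        {\langle P_{n,z},\widetilde Q^+\rangle}\to R_v(z),
   \qquad
   \frac{\langle P_{n,z},Q_z^+\rangle}
        {\langle P_{n,z},\widetilde Q^+\rangle}\to\lambda(z).
\end{equation}
Indeed, by Proposition~\ref{prop:asano} and part~1 of Lemma~\ref{lem:basic}, the
three ratios are bounded uniformly in $n$ and $|z|<1$. It therefore suffices to
check their Taylor coefficients at $z=0$. For the first two ratios these
converge to the same limits, because they are local and $(\G',v')$ is a translate
of $(\G,v)$. For the third ratio the claim then follows from the statement
preceding \eqref{eq:lambda}.

\emph{The contradiction.}
Suppose that \eqref{eq:goal} fails. Since $R_v(\bar z)=\overline{R_v(z)}$, there
are points $z_j\to z_0$ as in Lemma~\ref{lem:phase} with $R_v(z_j)\to R$, where
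$|R|=1$. Choose $n_j$ so large that at $z_j$ the three ratios in
\eqref{eq:limits} are within $1/j$ of their limits. Along a subsequence,
$P_{n_j,z_j}$ converges to a stable polynomial $P$. Put
\[
   \alpha^\pm:=\langle P,Q^\pm_{z_0}\rangle,\qquad
   \beta^\pm:=\langle P,\widetilde Q^\pm\rangle .
\]
Then $\alpha^+$ and $\beta^+$ are nonzero by Proposition~\ref{prop:asano}, and
\[
    \frac{\alpha^-}{\alpha^+}=\frac{\beta^-}{\beta^+}=R,\qquad
    \lambda_0:=\lim_j\lambda(z_j)=\frac{\alpha^+}{\beta^+}
    =\frac{\alpha^-}{\beta^-}\ne0 .
\]
In particular, $\langle P,Q_{z_0}^+-\bar R\,Q_{z_0}^-\rangle=0$. The second
polynomial in this pairing is the partition function of $H$ with the activity at
$v$ multiplied by $-\bar R$. Lemma~\ref{lem:rigid} therefore shows that
$P^\dagger=\gamma P$ for some $\gamma\neq0$. With \eqref{eq:flip} this gives
\[
    \overline{\alpha^+}=\gamma\,\bar z_0\,\alpha^-,\qquad
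    \overline{\beta^+}=\gamma\,\beta^- .
\]
Dividing, we obtain $\overline{\lambda_0}=\bar z_0\lambda_0$. Hence
$\lambda_0^2/z_0=|\lambda_0|^2>0$, contrary to Lemma~\ref{lem:phase}.
\end{proof}

\section{Discussion}

We close with some comments on the scope of the results.

\medskip\noindent
1. \emph{Higher spins.} Griffiths \cite{Griffiths} represented a spin with the
equally weighted values $-S,\dots,S$ as a ferromagnetic cluster of $2S$ Ising
spins. This preserves {\bf A1}--{\bf A3}. Theorem~\ref{thm:main} therefore holds
for every $S$, with $p$ replaced by $2Sp$.

\medskip\noindent
2. \emph{Connectedness.} Theorem~\ref{thm:gap} fails without it. For two
uncoupled copies of the nearest-neighbor chain, all four eigenvalues have the
same modulus on the arc of zeros. The theorem shows that any ferromagnetic
coupling between the chains, however weak, lifts exactly two of them above the
others.

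\medskip\noindent
3. \emph{The perfect lattice.} The measure $\mu_{\Z^d}$ is a weak limit of the
measures of helical cylinders, and also of the measures $\mu_v$ in
Theorem~\ref{thm:defect}. Its absolute continuity would follow if the densities
in either family were locally uniformly integrable inside the arc, since an atom
at an endpoint can be treated separately. Our bounds come from compactness, and
they give no such uniformity. The argument of Section~\ref{sec:defect} does not
apply to $\Z^d$ directly, because a translation of the perfect lattice does not
remove a site.

\appendix
\section{Locality of the Taylor coefficients}\label{app}

We record here the standard facts about infinite-volume limits which were used
above.

Let $H$ be a finite ferromagnet, and expand $\log Z_H(x)$ at $x=0$. The
coefficient of a monomial in which exactly the variables of $S$ occur can be
computed after setting all other variables to zero. Then $Z_H$ depends only on
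the edges which meet $S$, and it factorizes over the components of $S$. So the
coefficient vanishes unless $S$ is connected. Sharing each coefficient equally
among the vertices of $S$, we obtain
\begin{equation}\label{eq:local}
    \log Z_H(z)=\sum_{k\ge1}z^k\sum_{u}a_k(H,u),
\end{equation}
where $a_k(H,u)$ depends only on the ball of radius $k$ around $u$.

If $\sigma$ is the distribution of the angles of the zeros of $Z_H$, then
\[
    |V|^{-1}\log Z_H(z)=\int\log\big(1-ze^{-i\psi}\big)\,\sigma(d\psi),
    \qquad|z|<1 .
\]
By \eqref{eq:local}, the Fourier coefficients of $\sigma$ are thus averages of
local quantities. This gives the existence of the limits $\mu$ and $\mu_{\Z^d}$,
and the convergence for helical cylinders. It also shows that the function in
\eqref{eq:lambda} satisfies $\log\lambda(z)=\sum_ka_k(\Z^d,0)\,z^k$.

Likewise, the Taylor coefficients of the magnetization
$m_v=1-2x_v\partial_{x_v}\log Z_H$ are local, and so are those of $R_v$. By
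Lemma~\ref{lem:basic}, $|R_v(z)|<1$ for $|z|<1$. Vitali's theorem therefore gives
the infinite-volume limit of $m_v$, and the Herglotz representation gives
\eqref{eq:herglotz}. On $\Z^d$, comparing coefficients yields
$m_v=1-2z\lambda'/\lambda$, that is, $\mu_v=\mu_{\Z^d}$. The weak convergence of
$\mu_v$ far from a defect again follows from locality.

\begin{lemma}\label{lem:index}
Let $\G_n$ and $\G_n'$ be as in Section~\ref{sec:defect}. For each $k$ and all
large $n$, the coefficient of $z^k$ in $\log Z_{\G_n}(z)-\log Z_{\G_n'}(z)$ equals
$a_k(\Z^d,0)$.
\end{lemma}

\begin{proof}
Consider first $\D$. We divide the vertices of each of the two graphs into three
classes, using the maximum norm. The first class consists of those within
distance $3k$ of the core, and the second of those within distance $3k$ of the
boundary of $\Lambda_n$. For large $n$, the first classes of the two graphs are
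matched by the translation, and the second classes by the identity. Both
matchings preserve the balls of graph radius $k$. Every remaining vertex has the
same ball as a vertex of $\Z^2$. Since $\G_n$ has exactly one vertex more than
$\G_n'$, the claim follows from \eqref{eq:local}.

For $\HH_d$, the coefficient in question takes a fixed value $c_k$ for large $n$,
by locality. Build up the box $\Lambda_n$ one vertex at a time, in lexicographic
order. Each vertex at distance more than $k+1$ from the boundary adds $c_k$ to
the coefficient of $z^k$ in the logarithm of the partition function. Each other
vertex adds a bounded amount. Dividing by $|\Lambda_n|$ and letting $n\to\infty$
gives $c_k=a_k(\Z^d,0)$.
\end{proof}

\end{document}
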